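# A monomial basis for the two Katzman–Lyubeznik–Zhang counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman, Lyubeznik and Zhang showed that in characteristic $p$ an extension of holonomic $\mathcal D$-modules need not be holonomic, and that a holonomic module need not have a multiplicity. We deduce both results from one short proposition. Each of their modules is generated by a lacunary power series, and Taylor's formula gives a monomial basis for its filtration. Both theorems then reduce to counting the integers in a union of intervals.

## 1. The theorem

Let $K$ be any field of characteristic $p>0$. Put $R=K[x]$, and let $R_i$ be the space of polynomials of degree at most $i$. The ring $\mathcal D$ of $K$-linear differential operators on $R$ has basis $x^a\partial_b$ $(a,b\ge0)$, where
$$\partial_b x^n=\binom nb x^{n-b}.$$
The Bernstein filtration is $\mathcal F_i=\operatorname{span}_K\{x^a\partial_b: a+b\le i\}$.

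A *filtration* of a $\mathcal D$-module $M$ is an exhaustive chain of subspaces $M_0\subseteq M_1\subseteq\cdots$ with $\mathcal F_iM_j\subseteq M_{i+j}$. Following Bavula [B] and Lyubeznik [L], we call $M$ *holonomic* if it has a filtration with $\dim M_i\le Ci$ for some constant $C$.

For a cyclic module $M=\mathcal D\sigma$, put $h_\sigma(i)=\dim_K\mathcal F_i\sigma$. Then
$$M\text{ is holonomic}\iff h_\sigma(i)=O(i).\tag{1}$$
Indeed, any filtration has $\sigma\in M_c$ for some $c$, so $\mathcal F_i\sigma\subseteq M_{i+c}$. For the converse, take $M_0=0$ and $M_i=\mathcal F_i\sigma$ for $i\geq1$. In particular, $R=\mathcal D\cdot1$ is holonomic.

The limit of $h_\sigma(i)/i$, if it exists, is the *multiplicity* of $M$. The filtrations defined by two finite generating sets contain each other up to a bounded shift. Hence the lower and upper limits of this ratio do not depend on the generators.

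Every operator in $\mathcal D$ extends uniquely to $K[[x]]$ by $x$-adic continuity. Thus $K[[x]]$ is a $\mathcal D$-module.

**Theorem.** *Consider the power series*
$$\alpha=\sum_{r\ge1}x^{p^r+p^{2r}},\qquad \beta=\sum_{r\ge0}x^{p^r+p^{r+1}}.$$
*For both $M=\mathcal D\alpha$ and $M=\mathcal D\beta$ there is an exact sequence of $\mathcal D$-modules $0\to R\to M\to R\to0$.*

**(A)** *We have $h_\alpha(i)=\frac12\, i\log_p i+O(i)$. Hence $\mathcal D\alpha$ is not holonomic.*

**(B)** *Put $c_e=p^{e+1}-p^e+p^{e-1}$. For $i\ge2p$,*
$$h_\beta(i)=\begin{cases}3i-p^{e-1}+3,& p^e\le i<c_e,\\[2pt] 2i+p^{e+1}-p^e+2,& c_e\le i<p^{e+1}.\end{cases}$$
*Hence $\mathcal D\beta$ is holonomic. It has no multiplicity, since*
$$\liminf_{i\to\infty}\frac{h_\beta(i)}i=3-\frac1p\ <\ 3-\frac1{p^2-p+1}=\limsup_{i\to\infty}\frac{h_\beta(i)}i .$$

### Previous work

Lyubeznik [L, §4] asked whether, in characteristic $p$, holonomic modules are closed under extensions and whether their multiplicities exist. Katzman, Lyubeznik and Zhang answered both questions negatively, over a perfect field [KLZ, Theorems 3.2 and 4.2]. Their modules are isomorphic to $\mathcal D\alpha$ and $\mathcal D\beta$ (see §4), and the formula for $h_\beta$ is theirs.

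Their proof is the simplest previous one I know. Zhang [Z, §4] recently built an example inspired by their construction, but for a different question.

### What is new

The contribution is the proof. It replaces three parts of the argument in [KLZ].

1. **Constructing the modules.** In [KLZ] the action of $\mathcal D$ is assembled from an infinite compatible system of modules over the rings $R^{p^e}$. Here the modules lie inside $K[[x]]$, so there is no action to construct and no compatibility to check.

2. **Computing derivatives.** In [KLZ] this takes two lemmas with five cases each, one for single operators and one for their products (Lemmas 3.1 and 4.1). Here all derivatives come from multiplying two binomials.

3. **Finding dimensions.** In [KLZ] the examples are treated separately, and the second needs successive elimination among a growing number of subspaces. Here we observe that all the terms requiring elimination lie in $R_i$, which is contained in $\mathcal F_i\sigma$ for large $i$. This gives one monomial basis for a whole family containing both examples.

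The choice of exponents, and the observation that the degrees $p^{2r}$ are far apart, come from [KLZ]. Describing divided-power derivatives by Taylor's formula goes back to Hasse and Schmidt. Studying such modules through series solutions is familiar from iterative differential Galois theory [MvdP]. The proof below uses no theorem from these sources.

## 2. The monomial basis

Let $Q$ be an infinite subset of $\{1,p,p^2,\dots\}$, with least element $u$. For each $q\in Q$ choose a power $q^*$ of $p$ with $q^*>q$. Set
$$\sigma=\sum_{q\in Q}x^{q+q^*},\qquad E_i=[0,i]\ \cup\bigcup_{q\in Q,\ q\le i}[\,q^*,\ q^*+i-q\,].$$
All intervals are intervals of integers. The largest power of $p$ dividing $q+q^*$ is $q$. So the exponents of $\sigma$ are distinct, and none is a power of $p$.

**Proposition.** *For $i\ge u+2u^*-1$, the elements $x^a\sigma$ $(0\le a\le i)$ and $x^n$ $(n\in E_i)$ form a basis of $\mathcal F_i\sigma$. Thus*
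$$h_\sigma(i)=i+1+|E_i|.\tag{2}$$
*Moreover, $\mathcal D\sigma=R\oplus R\sigma$, and as a $\mathcal D$-module it is an extension of $R$ by $R$.*

*Proof.* The binomial theorem gives Taylor's formula $\sigma(x+t)=\sum_b(\partial_b\sigma)\,t^b$. Since $(x+t)^{q+q^*}=(x^q+t^q)(x^{q^*}+t^{q^*})$, it reads
$$\sum_{b\ge1}(\partial_b\sigma)\,t^b=\sum_{q\in Q}\bigl(x^{q^*}t^q+x^qt^{q^*}+t^{q+q^*}\bigr).\tag{3}$$
In the last two terms of each summand, the exponent of $x$ is less than the exponent of $t$. So for $b\ge1$ and $a+b\le i$,
$$x^a\partial_b\sigma\equiv\begin{cases}x^{a+b^*},&b\in Q,\\0,&b\notin Q\end{cases}\pmod{R_i}.$$
Therefore the listed elements span $\mathcal F_i\sigma+R_i$.

By (3), $\partial_{u+u^*}\sigma=1$ and $\partial_u\sigma=x^{u^*}$. So $\mathcal F_i\sigma$ contains $x^n$ for all $n$ in $[0,\,i-u-u^*]$ and in $[u^*,\,u^*+i-u]$. These intervals cover $[0,i]$ when $i\ge u+2u^*-1$. Hence $R_i\subseteq\mathcal F_i\sigma$, and the listed elements span $\mathcal F_i\sigma$. Letting $i$ grow gives $\mathcal D\sigma=R+R\sigma$.

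Each power of $p$ divides all but finitely many exponents of $\sigma$, so the gaps between consecutive exponents tend to infinity. Thus $f\sigma$ has infinitely many terms whenever $0\ne f\in R$. So $1$ and $\sigma$ are linearly independent over $R$, and the listed elements form a basis.

Finally, $P\sigma\equiv P(1)\sigma\pmod R$ for every $P\in\mathcal D$, because (3) shows this for $P=x^a\partial_b$. Applying it to the operator $P\circ f$, with $f\in R$, gives $P(f\sigma)\equiv P(f)\sigma\pmod R$. Hence $g+f\sigma\mapsto f$ is a $\mathcal D$-linear surjection $\mathcal D\sigma\to R$ with kernel $R$. ∎

## 3. Proof of the theorem

The Proposition supplies both exact sequences. By (1) and (2), it remains to count $E_i$.

**(A)** Take $Q=\{p,p^2,\dots\}$ and $q^*=q^2$, so that $\sigma=\alpha$.

The intervals $[q^2,\,q^2+i-q]$ with $\sqrt i\le q\le i$ are pairwise disjoint, because $q^2+i-q<2q^2<(pq)^2$. There are $\frac12\log_pi+O(1)$ of them. They have $i-q+1$ elements each, and $\sum_{q\le i}q\le2i$. The rest of $E_i$ lies in $[0,2i]$. Therefore
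$$|E_i|=\tfrac12\,i\log_pi+O(i),$$
which proves (A).

**(B)** Take $Q=\{1,p,p^2,\dots\}$ and $q^*=pq$, so that $\sigma=\beta$. The Proposition applies for $i\ge2p$.

Let $p^e\le i<p^{e+1}$. Every interval indexed by $q<p^e$ starts inside $[0,i]$. Hence
$$E_i=[\,0,\ i+p^e-p^{e-1}\,]\ \cup\ [\,p^{e+1},\ i+p^{e+1}-p^e\,].$$
If $i<c_e$, these two intervals are disjoint, and $|E_i|=2i-p^{e-1}+2$. Otherwise they overlap, and $|E_i|=i+p^{e+1}-p^e+1$. Adding $i+1$ gives the formula for $h_\beta$.

Up to $O(1/i)$, the ratio $h_\beta(i)/i$ equals $3-p^{e-1}/i$ on the first range and $2+(p^{e+1}-p^e)/i$ on the second. The first expression increases from $3-1/p$ at $i=p^e$ to $3-1/(p^2-p+1)$ at $i=c_e$. The second decreases from that value back to $3-1/p$ at $i=p^{e+1}$. This gives boundedness and the stated lower and upper limits. They differ because $(p^2-p+1)-p=(p-1)^2>0$. ∎

## 4. Comparison with the statements in [KLZ]

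The proof is complete. This section checks that the theorem covers the particular modules of [KLZ].

Their module is $N=Rs_1\oplus Rs_2$. For each $e$, the operators $\partial_b$ with $b<p^e$ are defined to act coordinatewise in the basis
$$s_1,\qquad s_2+(g_0+\dots+g_{e-1})s_1.$$
Here $g_r=x^{p^r+p^{2r}}$ in the first example and $g_r=x^{(p+1)p^r}$ in the second.

Consider the $R$-linear map $N\to K[[x]]$ with $s_1\mapsto-1$ and $s_2\mapsto\sum_{r\ge0}g_r$. It sends the displayed basis to $-1$ and $\sum_{r\ge e}g_r$, which are series in $x^{p^e}$. Multiplication by such a series $\tau$ commutes with $\partial_b$ for $b<p^e$, since $\tau(x+t)\equiv\tau(x)\pmod{t^{p^e}}$. So the map is $\mathcal D$-linear.

The image of $s_2$ is $x^2+\alpha$ in the first example and $\beta$ in the second. By the Proposition, the map is an isomorphism onto $\mathcal D\alpha$ or $\mathcal D\beta$ respectively. Thus (A) contains [KLZ, Theorem 3.2], and (B) gives [KLZ, Theorem 4.2] together with the cyclicity noted in their Remark 4.3.

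Two details differ from the arXiv text of [KLZ].

- It states the formula for $h_\beta$ without a lower bound on $i$, although its proof assumes $i\ge2p+1$. Some bound is necessary: (3) gives $h_\beta(p)=2p+2$, whereas the formula would give $3p+2$.
- It compares the subsequences $i=p^e$ and $i=p^{e+1}-p^e$, which coincide when $p=2$. The lower and upper limits in (B) cover every prime. The upper limit is never an integer, which also answers the integrality question in [L, §4].

## 5. A further consequence

The Proposition also shows that multiplicity need not be additive even when it exists.

**Corollary.** *There is an extension of $R$ by $R$ of multiplicity $3$, although $R$ has multiplicity $1$.*

*Proof.* Take $Q=\{p^{2^k}:k\ge0\}$ and $q^*=q^2$. For large $i$, choose $q\in Q$ with $q\le i<q^2$. As in (B), all intervals with smaller index start inside $[0,i]$, so
$$E_i=[\,0,\ i+q-\sqrt q\,]\cup[\,q^2,\ q^2+i-q\,].$$
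The sizes of these two intervals add up to $2i-\sqrt q+2$. They share at most $q$ elements, and they meet only if $i\ge q^2-q$, in which case $q=O(\sqrt i)$. By (2), $h_\sigma(i)=3i+O(\sqrt i)$. ∎
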